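\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{note}{Note}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Saturation for Kronecker products in a fat hook]
{A Saturation Theorem for the Constituents of the Kronecker Product
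$s_\la*s_\nu$ in a Fat Hook}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the constituents $s_\mu$ of an arbitrary Kronecker product
$s_\la*s_\nu$ for which $\mu$ is covered by $p$ rows and $q$ columns. They
determine a polytope in $\mathbb R^{p+q}$. We prove that this polytope is
described by a system of Littlewood--Richardson inequalities of polynomial size,
and that it is multiplied by exactly $N^2$ when each box of $\la$ and $\nu$ is
replaced by an $N\times N$ square. Every dominant rational point of the polytope
is attained, up to $pq$ boxes, by a constituent of a suitable dilated product.
In particular, the least Durfee size of a constituent is invariant under
dilation. It can be computed in polynomial time, as can the first and the last
hook in the product. For fixed $p$ and $q$ we also give a randomized
polynomial-time positivity test that is accurate up to $pq$ boxes.
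\end{abstract}

\maketitle

\section*{Introduction}

The irreducible characters $\chi^\la$ of the symmetric group $S_n$ are indexed by
the partitions of $n$. A pointwise product $\chi^\la\chi^\nu$ is again a
character, and the multiplicity $g_{\la,\nu,\mu}$ of $\chi^\mu$ in it is called a
\emph{Kronecker coefficient}. The same numbers define the Kronecker product of
Schur functions,
\[
s_\la*s_\nu=\sum_{\mu\vdash n}g_{\la,\nu,\mu}\,s_\mu .
\]

Ballantine and Orellana \cite{BO} sought a description of these numbers on a par
with the Littlewood--Richardson rule. They found one when $\mu$ has two rows and
$\la$ has a long enough row or column. Positive rules are now known for all $\la$
and $\nu$ when $\mu$ is a hook (Blasiak \cite{Bl}) or has two rows (Lauda and
Panova \cite{LP}). The Littlewood--Richardson rule, however, does more than count.
It is a system of linear inequalities, and by the saturation theorem of Knutson
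and Tao \cite{KT} its real solutions decide which constituents occur. The known
Kronecker rules come with nothing of this kind. Saturation fails for Kronecker
coefficients \cite{BOR}, deciding their positivity is NP-hard \cite{IMW}, and the
complexity of the two-row case is left open in \cite{LP}.

Some facts about the location of the constituents are classical. Dvir \cite{Dv}
and Clausen and Meier \cite{CM} showed that their longest first row is
$|\la\cap\nu|$. Berele and Regev \cite{BR} gave a necessary condition for a
constituent to lie in a fat hook, and Bessenrodt and Behns \cite{BB} studied
Durfee sizes. Vallejo \cite{Va} treated the constituents that are extreme in
dominance order, and Panova and Zhao \cite{PZ} studied the Newton polytope of
$s_\la*s_\nu$. When all three partitions are stretched along their rows, the
asymptotic support is the cone of the quantum marginal problem \cite{Kl,CHM}.

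The aim of this paper is a saturation theorem that holds for all $\la$ and $\nu$
and treats rows and columns together. Let $H(p,q)$ be the set of partitions
covered by the first $p$ rows and the first $q$ columns. Hooks form $H(1,1)$,
two-row shapes form $H(2,0)$, and $H(d,d)$ consists of the partitions of Durfee
size at most $d$. We consider the polytope
\[
P_{p,q}(\la,\nu)=\operatorname{conv}\bigl\{(a;b)\in\mathbb N^p\times\mathbb N^q:
\langle s_\la*s_\nu,\;h_{a_1}\cdots h_{a_p}e_{b_1}\cdots e_{b_q}\rangle>0\bigr\}.
\]
Write $\la^{[N]}$ for the \emph{dilation} of $\la$, in which every box is replaced
by an $N\times N$ square. We prove that
\[
P_{p,q}(\la^{[N]},\nu^{[N]})=N^2P_{p,q}(\la,\nu),
\]
and that $P_{p,q}(\la,\nu)$ is the projection of an explicit polytope of
polynomial size (Theorem~\ref{T:poly}). We then show that the row and column
lengths of the constituents in $H(p,q)$ of the dilated products, divided by $N^2$,
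fill out the whole dominant part of this polytope (Theorem~\ref{T:fill}). So one
linear program solves the asymptotic positivity problem in every fat hook, and the
extreme points of the answer are already attained for $N=1$.

The difficulty is that for $p,q>0$ one has to find a partition that satisfies one
Littlewood--Richardson condition while its conjugate satisfies another. This is
not a linear problem. We express it as the non-vanishing of a determinant in which
some blocks exchange two tensor factors, and compare that determinant with an
untwisted one of twice the size. The untwisted determinants are Schofield's
semi-invariants of quivers \cite{Sc1}. The device of differentiating at a general
element of the kernel goes back to Schofield \cite{Sc2} and Crawley-Boevey
\cite{CB}. Without twists and without costs, our Theorem~\ref{T:net} is a case of
the saturation theorem of Derksen and Weyman \cite{DW}, whose algorithmic use is
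described in \cite{VW}. We know of no earlier treatment of the twisted case.

As applications, we compute in polynomial time the least Durfee size of a
constituent, the first and the last hook, and the largest number of boxes that a
constituent can have in $p$ rows and $q$ columns. The last of these extends the
result of Dvir and of Clausen and Meier. For fixed $p$ and $q$ we also test a given
shape in randomized polynomial time, with an error of at most $pq$ boxes.

These results fall short of the goal of \cite{BO} in two respects. We obtain a
positive rule only for the coefficients at the vertices of the polytope, and not,
for example, for all three-row shapes. We also do not remove the error of $pq$
boxes.

Section~1 fixes the notation and collects the results we quote. Section~2 proves a
saturation theorem for networks of Littlewood--Richardson conditions with twisted
edges. Section~3 deduces the two theorems on Kronecker products, and Section~4
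contains the applications.

\section{Preliminaries and Notation}

We follow \cite[Chap.~7]{St} for symmetric functions. The conjugate of $\la$ is
$\la'$, and $N\la$ is obtained by multiplying every part by $N$. Dilation commutes
with conjugation, and $\la^{[N]}=(N(N\la)')'$. We write $h_a=h_{a_1}\cdots h_{a_p}$
and $e_b=e_{b_1}\cdots e_{b_q}$. We say that $s_\mu$ \emph{occurs} in $f$, or that
$\mu$ is a \emph{constituent} of $f$, if $\langle f,s_\mu\rangle>0$. In algorithmic
statements partitions are given by their diagrams, and $p$ and $q$ in unary.

Littlewood's identity \cite{Li}, which is also the starting point of \cite{BO},
states that for homogeneous $f_1,\dots,f_r$,
\begin{equation}\label{E:litt}
\langle s_\la*s_\nu,f_1\cdots f_r\rangle=\sum_{\al^i,\be^i}
\Bigl\langle s_\la,\prod_is_{\al^i}\Bigr\rangle
\Bigl\langle s_\nu,\prod_is_{\be^i}\Bigr\rangle
\prod_i\langle s_{\al^i}*s_{\be^i},f_i\rangle .
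\end{equation}
A factor $f_i=h_m$ forces $\be^i=\al^i$, and a factor $f_i=e_m$ forces
$\be^i=(\al^i)'$.

Suppose that $\rho,\al,\be$ have at most $n$ parts. Record a
Littlewood--Richardson tableau by the number of entries $j$ in each row $i$. Then
$c^\rho_{\al\be}$ counts the integer solutions of $O(n^2)$ linear conditions that
are homogeneous in these numbers and in $\rho,\al,\be$; see \cite{KT} for an
equivalent form. For weakly decreasing vectors in $\mathbb R_{\ge0}^n$ we write
\[
\rho\lhd(\al^1,\dots,\al^r)
\]
if there are such vectors $0=\rho^0,\rho^1,\dots,\rho^r=\rho$ for which the
conditions attached to each triple $\rho^i,\rho^{i-1},\al^i$ have a real solution.
This relation holds if $s_\rho$ occurs in $\prod s_{\al^i}$. Conversely, a rational
solution with common denominator $N$ shows that $s_{N\rho}$ occurs in
$\prod s_{N\al^i}$.

Positivity of $c^\rho_{\al\be}$ is preserved by multiplying all three partitions by
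$N$ and by conjugating all three, and hence by dilating all three. It implies the
Weyl inequalities $\rho_{i+j-1}\le\al_i+\be_j$. If $\rho$ is a rectangle containing
$\al$, then $s_{\rho/\al}$ is the Schur function of the rotated complement of $\al$
in $\rho$.

We use the symmetry $g_{\al',\be',\rho}=g_{\al,\be,\rho}$ and two further facts
about Kronecker coefficients \cite{Kl,CHM}.
\begin{enumerate}
\item[(K1)] If $g_{\al,\be,\rho}>0$, then $g_{N\al,N\be,N\rho}>0$ for all $N\ge1$.
\item[(K2)] Let $A,B,C$ be Hermitian spaces of dimensions at least $\ell(\al)$,
$\ell(\be)$, $\ell(\rho)$. Then $g_{N\al,N\be,N\rho}>0$ for some $N\ge1$ if and only
if there is a tensor $\psi\in A\otimes B\otimes C$ such that the partial traces of
$\psi\psi^*$ on $A,B,C$ have spectra $\al,\be,\rho$.
\end{enumerate}

Let $\mu\in H(p,q)$, that is, $\mu_{p+1}\le q$. Let $\sigma$ be an ordering of the
$p+q$ factors of $h_ae_b$. Suppose that the first $i$ factors include $p_i$ of type
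$h$ and $q_i$ of type $e$, and let $\mu(i)$ be the part of $\mu$ covered by the
first $p_i$ rows and $q_i$ columns. We define $w_\sigma(\mu)\in\mathbb N^{p+q}$ by
placing $|\mu(i)|-|\mu(i-1)|$ in the position of the $i$-th factor. For the
standard ordering we write $w(\mu)=(\xi;\zeta)$. Here $\xi=(\mu_1,\dots,\mu_p)$, and
$\zeta$ lists the column lengths of the rest of $\mu$.

\begin{lemma}\label{L:hook}
\textup{(a)} The function $s_\mu$ occurs in some $h_ae_b$ if and only if
$\mu\in H(p,q)$. In that case it occurs exactly once for $(a;b)=w_\sigma(\mu)$, and
this vector determines $\mu$. A linear form whose coefficients increase weakly
along $\sigma$ is minimized, among the $(a;b)$ for which $s_\mu$ occurs, at
$w_\sigma(\mu)$. The minimizer is unique if the coefficients increase strictly.

\textup{(b)} Let $\ell(\xi)\le p$ and $\ell(\zeta)\le q$. Every constituent $\mu$ of
$s_\xi s_{\zeta'}$ lies in $H(p,q)$ and has $w(\mu)=(\xi+u;\zeta-v)$, where
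$u,v\ge0$ and $|u|=|v|\le pq$.
\end{lemma}

\begin{proof}
(a) By Pieri's rule, $\langle s_\mu,h_ae_b\rangle$ counts chains
$\emptyset=\mu^0\subseteq\dots\subseteq\mu^{p+q}=\mu$ whose steps are horizontal or
vertical strips of the prescribed sizes, taken in the order $\sigma$. By induction
$\mu^i\in H(p_i,q_i)$, so $\mu^i\subseteq\mu(i)$. For $\mu\in H(p,q)$ the $\mu(i)$
form such a chain. Each of its steps is a segment of a prescribed row or column
with a prescribed starting box, so the step sizes determine $\mu$. The assertion on
linear forms follows by summation by parts.

(b) We have $\xi\subseteq\mu$. The Weyl inequalities give $\mu_i\le\xi_i+q$ and
$\mu_{p+j}\le\zeta'_j$.
\end{proof}

\section{A Saturation Theorem for Twisted Networks}

In this section we show that Littlewood--Richardson conditions which involve
conjugate partitions can be replaced, with no loss in the optimum, by linear
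conditions on a double cover.

\begin{definition}
A \emph{network} $\G$ is a finite graph, possibly with multiple edges, in which
every vertex is a \emph{source} or a \emph{sink} and every edge $\ep\colon u\to v$
runs from a source to a sink. Each vertex $v$ carries a nonempty partition $\la^v$,
and the total size at the sources equals the total size at the sinks. Each edge is
\emph{straight} or \emph{twisted}, and has a \emph{cost} $\om_\ep\in\mathbb N$.

A \emph{filling} assigns a partition $\al^\ep$ to each edge. Put $\be^\ep=\al^\ep$
if $\ep$ is straight and $\be^\ep=(\al^\ep)'$ if it is twisted. We require that
$s_{\la^u}$ occur in the product of the $s_{\al^\ep}$ over the edges leaving $u$,
for each source $u$, and that $s_{\la^v}$ occur in the product of the $s_{\be^\ep}$
over the edges entering $v$, for each sink $v$. Let $\opt(\G)$ be the least value of
$\sum\om_\ep|\al^\ep|$ over all fillings, or $\infty$ if there is none.
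\end{definition}

The networks $N\G$ and $\G^{[N]}$ are obtained by multiplying, respectively
dilating, all vertex partitions. The \emph{double cover} $\tG$ has vertices $v^+$
and $v^-$, which carry $\la^v$ and $(\la^v)'$. An edge $\ep\colon u\to v$ has two
lifts $\ep^\pm$, both straight and of cost $\om_\ep$. They are $u^\pm\to v^\pm$ if
$\ep$ is straight, and $u^\pm\to v^\mp$ if $\ep$ is twisted. We write $\iota$ for the
involution of $\tG$ that exchanges $+$ and $-$.

A filling of $\G$ lifts to $\tG$ by placing $\al^\ep$ on $\ep^+$ and $(\al^\ep)'$ on
$\ep^-$. Fillings can also be multiplied, when all edges are straight, and dilated.
Hence
\begin{equation}\label{E:easy}
\opt(N\tG)\le2N\opt(\G),\qquad \opt(\G^{[N]})\le N^2\opt(\G).
\end{equation}
We will prove that both are equalities. We first reduce to rectangles.

\begin{lemma}\label{L:rect}
By attaching paths of straight edges of cost $0$ and changing the vertex
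partitions, $\G$ can be turned into a network of polynomial size in which every
vertex carries a rectangle. Its fillings restrict bijectively to the fillings of
$\G$. The construction commutes with multiplication, dilation and the double cover.
\end{lemma}

\begin{proof}
Put $\la^{(0)}=\la^v$. Let $\rho^{(i)}$ be the smallest rectangle containing
$\la^{(i)}$, and let $\la^{(i+1)}$ be the rotated complement of $\la^{(i)}$ in it.
The number of distinct parts drops at each step, so $\la^{(r)}=\rho^{(r)}$ for some
$r<|\la^v|$. Attach a path $v=v_0,v_1,\dots,v_r$ in which sources and sinks
alternate, and place $\rho^{(i)}$ at $v_i$.

Working back from $v_r$, we see that the edge between $v_{i-1}$ and $v_i$ must
carry $\la^{(i)}$. The condition at $v$ is then the original one, since
$\langle s_{\rho^{(0)}},s_{\la^{(1)}}f\rangle=\langle s_{\la^v},f\rangle$. Taking
complements commutes with multiplication and with conjugation.
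\end{proof}

For the rest of the section, all vertices carry rectangles. To each vertex $x$ of
$\tG$ we attach a vector space $A_x$ whose dimension is the number of rows of the
rectangle at $x$. A \emph{representation} $Y$ consists of a linear map
$Y_f\colon A_x\to A_y$ for each edge $f\colon x\to y$ of $\tG$. Put
\[
W_v=A_{v^+}\otimes A_{v^-},\qquad
W_\inn=\bigoplus_{u\text{ source}}W_u,\qquad
W_\out=\bigoplus_{v\text{ sink}}W_v .
\]
For $\ep\colon u\to v$, let $D_\ep\colon W_u\to W_v$ be $Y_{\ep^+}\otimes Y_{\ep^-}$,
followed by the exchange of the two factors if $\ep$ is twisted. With one variable
$z_\ep$ for each edge, we obtain a square matrix
\[
D=D_\G(Y)=\sum_\ep z_\ep D_\ep\colon W_\inn\longrightarrow W_\out .
\]

\begin{lemma}\label{L:det}
The coefficient of $\prod z_\ep^{m_\ep}$ in $\det D$ is homogeneous of degree $m_\ep$
in each of $Y_{\ep^+}$ and $Y_{\ep^-}$. It is a nonzero polynomial if and only if
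$\G$ has a filling with $|\al^\ep|=m_\ep$ for all $\ep$.
\end{lemma}

\begin{proof}
Homogeneity is clear. By the dual Cauchy formula,
$\bigwedge(A\otimes B)=\bigoplus_\al M_\al$, where $M_\al=S_\al A\otimes S_{\al'}B$.
For $A\otimes B=W_v$ the top degree is $M_{\la^v}$.

We claim that the product $M_{\be^1}\cdots M_{\be^r}$ is the sum of those $M_\rho$
for which $s_\rho$ occurs in $\prod s_{\be^i}$. No other $\GL(A)$-type can appear in
it. For the converse, first let $B=B_1\oplus\dots\oplus B_r$ with all $B_i$ large.
Then $\bigwedge(A\otimes B)=\bigotimes_i\bigwedge(A\otimes B_i)$, so the product
contains a copy of $\bigotimes_iS_{\be^i}A$. It therefore meets $M_\rho$, and it
contains $M_\rho$ by irreducibility under $\GL(A)\times\GL(B)$. Projecting a large
$B$ onto the given one proves the claim.

Now factor $D$ as
\[
W_\inn\longrightarrow\bigoplus_{\ep:u\to v}W_u
\xrightarrow{\ \oplus z_\ep D_\ep\ }\bigoplus_{\ep:u\to v}W_v\longrightarrow W_\out ,
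\]
where the first map is the diagonal and the last is the sum. Take the exterior
power of degree $\dim W_\inn$. Writing $D_\ep^{\be\al}\colon M_\al\to M_\be$ for the
blocks of $\bigwedge D_\ep$, we get
\begin{equation}\label{E:exp}
\det D=\sum_{(\al^\ep),(\be^\ep)}\Bigl\langle\Omega^\be,\
\Bigl(\bigotimes_\ep z_\ep^{|\al^\ep|}D_\ep^{\be^\ep\al^\ep}\Bigr)\Omega_\al\Bigr\rangle .
\end{equation}
Here $\Omega^\be$ is the functional on $\bigotimes_\ep M_{\be^\ep}$ given by
multiplying into the top degree at each sink. By the claim, it is nonzero exactly
when the $\be^\ep$ satisfy the conditions at the sinks. Dually, the vector
$\Omega_\al\in\bigotimes_\ep M_{\al^\ep}$ is nonzero exactly when the $\al^\ep$ satisfy
the conditions at the sources. Formula \eqref{E:exp} holds for arbitrary maps
$D_\ep$.

For our maps, $\bigwedge D_\ep$ acts on $M_\al$ as
$S_\al(Y_{\ep^+})\otimes S_{\al'}(Y_{\ep^-})$. Its target is $M_\al$ if $\ep$ is straight
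and $M_{\al'}$ if $\ep$ is twisted. By the Cauchy formula, the matrix entries of these
blocks are linearly independent polynomials. Distinct edges involve disjoint
variables. So there is no cancellation in \eqref{E:exp}, and its nonzero terms
correspond to the fillings.
\end{proof}

Fix $M\ge1$ and put $R=\C[t]/(t^M)$. We now extend scalars to $R$, so that the $A_x$
are free $R$-modules and tensor products are taken over $R$, and we set
$z_\ep=t^{\om_\ep}$. Let $\Y$ be the space of all representations over $R$. All
dimensions below are over $\C$. Let $\kappa(\G)$ be the least value of
$\dim\ker D=\dim\operatorname{coker}D$ on $\Y$. It is attained on a dense open set.

Over $\C[[t]]$, Lemma~\ref{L:det} shows that $\det D$ always has order at least
$\opt(\G)$, with equality for a suitable constant $Y$. If $D$ has elementary divisors
$t^{d_i}$, where $d_i=\infty$ is allowed, then its cokernel over $R$ has dimension
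$\sum\min(d_i,M)$. Therefore
\begin{equation}\label{E:kappa}
\min(\opt(\G),M)\le\kappa(\G)\le\opt(\G).
\end{equation}

\begin{definition}
A \emph{closed family} for $Y$ is a family of submodules $A'_x\subseteq A_x$ with
$t^{\om_f}Y_fA'_x\subseteq A'_y$ for every edge $f\colon x\to y$ of $\tG$. Its
\emph{type} is the list of isomorphism classes of the modules
$\bar A_x=A_x/A'_x$. Its \emph{defect} is
\[
\sum_{v\text{ sink}}\dim(\bar A_{v^+}\otimes\bar A_{v^-})
-\sum_{u\text{ source}}\dim(\bar A_{u^+}\otimes\bar A_{u^-}).
\]
A type is \emph{general} if the $Y$ that have a closed family of this type are
dense in $\Y$.
\end{definition}

By the Smith normal form there are finitely many types, and the type determines
each $A'_x$ up to the action of $\GL(A_x)$. Given a closed family, put
\[
T_v=A'_{v^+}\otimes A_{v^-}+A_{v^+}\otimes A'_{v^-}\subseteq W_v ,
\]
and let $T_\inn$ and $T_\out$ be the direct sums over the sources and over the sinks.
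Then $W_v/T_v=\bar A_{v^+}\otimes\bar A_{v^-}$, so the defect equals
$\dim T_\inn-\dim T_\out$. Moreover $D(T_\inn)\subseteq T_\out$, because the scalar
$t^{\om_\ep}$ can be moved to either tensor factor. It follows that
\begin{equation}\label{E:defect}
\text{the defect of any general type is at most }\kappa(\G).
\end{equation}

\begin{lemma}\label{L:key}
Some general type has defect $\kappa(\G)$.
\end{lemma}

\begin{proof}
Over the open set where $\dim\ker D=\kappa(\G)$, the pairs $(Y,\phi)$ with $D\phi=0$
form a vector bundle $\mathcal K$. The product of the groups
$\GL(A_{u^+})\times\GL(A_{u^-})$ over the sources has finitely many orbits on $W_\inn$,
again by the Smith normal form. So $\phi$ lies in one fixed orbit $\mathcal O$ for
all $(Y,\phi)$ in a dense open subset $\mathcal K^\circ$ of $\mathcal K$.

Take $(Y,\phi)\in\mathcal K^\circ$. At a source $u$, regard $\phi_u$ as a matrix. Let
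$A'_{u^+}$ be the module spanned by its columns and $A'_{u^-}$ the module spanned by
its rows. At a sink $y$ of $\tG$, put
\[
A'_y=\sum_{f:x\to y}t^{\om_f}Y_fA'_x .
\]
This is a closed family, and the tangent space of $\mathcal O$ at $\phi$ is $T_\inn$.
Hence every tangent vector $(\dot Y,\dot\phi)$ of $\mathcal K$ at $(Y,\phi)$ satisfies
\[
\dot\phi\in T_\inn,\qquad \dot D\phi+D\dot\phi=0,
\]
where $\dot D$ is the derivative of $D$ in the direction $\dot Y$.

The tangent vectors with $\dot Y=0$ show that $\ker D\subseteq T_\inn$. Since
$\mathcal K$ is a vector bundle, every $\dot Y$ occurs in a tangent vector. Thus
$\dot D\phi\in D(T_\inn)$ for all $\dot Y$.

Let $\dot Y$ be supported on the lift $\ep^+\colon u^+\to y$. As $\dot Y$ varies,
$(\dot Y_{\ep^+}\otimes1)\phi_u$ runs through $A_y\otimes A'_{u^-}$. So, up to the order
of the factors, $\dot D\phi$ runs through $A_y\otimes t^{\om_\ep}Y_{\ep^-}A'_{u^-}$. The
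same holds with the two lifts exchanged. Summing over all edges, the vectors
$\dot D\phi$ span $T_\out$.

We conclude that $D$ maps $T_\inn$ onto $T_\out$, with kernel $\ker D$. So the family
has defect $\kappa(\G)$. The $Y$ obtained from $\mathcal K^\circ$ are dense in $\Y$, and
there are only finitely many types, so one of these types is general.
\end{proof}

Let $\Y_N=\Y\otimes_\C\Mat_N(\C)$ be the space of representations on the modules
$A_x^{\oplus N}$. This is the space of representations attached to $\G^{[N]}$.

\begin{lemma}\label{L:scale}
If the type $(\bar A_x)$ is general in $\Y$, then $(\bar A_x^{\oplus N})$ is general in
$\Y_N$.
\end{lemma}

\begin{proof}
Fix submodules $A'_x$ of the given type. The $Y$ for which they form a closed family
make up a linear subspace $\Y'$. The type is general exactly when the action map
$\prod_x\GL(A_x)\times\Y'\to\Y$ is dominant. By generic smoothness and equivariance,
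this means that for some $Y\in\Y'$ the map
\[
\prod_x\operatorname{End}(A_x)\times\Y'\longrightarrow\Y,\qquad
(X,Y')\longmapsto(X_yY_f-Y_fX_x+Y'_f)_{f:x\to y},
\]
is surjective. The corresponding map for the submodules $(A'_x)^{\oplus N}$, at the
point $Y^{\oplus N}$, is this map tensored with the identity of $\Mat_N(\C)$. So it is
surjective too.
\end{proof}

\begin{theorem}\label{T:net}
For every network $\G$ and every $N\ge1$,
\[
\opt(N\tG)=2N\opt(\G)\qquad\text{and}\qquad\opt(\G^{[N]})=N^2\opt(\G).
\]
In particular, if one of these three networks has a filling, then all three do.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:rect} we may assume that all vertices carry rectangles. Take a
general type $(\bar A_x)$ of defect $\kappa=\kappa(\G)$. By Lemma~\ref{L:scale}, the type
$(\bar A_x^{\oplus N})$ is general for $\G^{[N]}$, and its defect is $N^2\kappa$.

All edges of $N\tG$ are straight, so its own double cover consists of two disjoint
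copies of the graph $\tG$. We identify the second copy with the first through $\iota$.
A representation for $N\tG$ is then a pair $(Y,Z)\in\Y\times\Y_N$, with
\begin{equation}\label{E:double}
W_x=A_x\otimes A_{\iota x}^{\oplus N},\qquad D_f=Y_f\otimes Z_{\iota f}.
\end{equation}
Use the type $(\bar A_x)$ for $Y$ and the type $(\bar A_x^{\oplus N})$ for $Z$. Together
they form a general type for $N\tG$. Each vertex of $\G$ has two lifts, so the defect is
$2N\kappa$.

By \eqref{E:kappa} and \eqref{E:defect}, we obtain
\[
\opt(\G^{[N]})\ge N^2\kappa,\qquad \opt(N\tG)\ge2N\kappa,\qquad
\kappa\ge\min(\opt(\G),M).
\]
Let $M\to\infty$ and use \eqref{E:easy}.
\end{proof}

\section{The Polytope of a Kronecker Product}

Let $\la,\nu\vdash n$ and $p+q\ge1$. We apply Theorem~\ref{T:net} to the network $\G$
with one source carrying $\la$, one sink carrying $\nu$, and $p$ straight and $q$
twisted edges. By \eqref{E:litt},
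\begin{equation}\label{E:count}
\langle s_\la*s_\nu,h_ae_b\rangle=\sum_{\al^i\vdash a_i,\ \ga^j\vdash b_j}
\Bigl\langle s_\la,\prod_is_{\al^i}\prod_js_{\ga^j}\Bigr\rangle
\Bigl\langle s_\nu,\prod_is_{\al^i}\prod_js_{(\ga^j)'}\Bigr\rangle .
\end{equation}
So $P_{p,q}(\la,\nu)$ is the convex hull of the vectors of edge sizes of the fillings
of $\G$. By Lemma~\ref{L:hook} it contains $w(\mu)$ for every constituent
$\mu\in H(p,q)$, and it is empty if there is no such constituent.

\begin{definition}
Let $\al=(\al^1,\dots,\al^p)$, $\bar\al=(\bar\al^1,\dots,\bar\al^p)$,
$\ga=(\ga^1,\dots,\ga^q)$ and $\bar\ga=(\bar\ga^1,\dots,\bar\ga^q)$ be tuples of weakly
decreasing vectors in $\mathbb R^n_{\ge0}$. Let $Q_{p,q}(\la,\nu)$ be the set of $(a;b)$
for which the following system has a real solution:
\begin{equation}\label{E:LP}
\begin{gathered}
\la\lhd(\al,\ga),\qquad\la'\lhd(\bar\al,\bar\ga),\qquad
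\nu\lhd(\al,\bar\ga),\qquad\nu'\lhd(\bar\al,\ga),\\
2a_i=|\al^i|+|\bar\al^i|,\qquad 2b_j=|\ga^j|+|\bar\ga^j| .
\end{gathered}
\end{equation}
\end{definition}

This is a linear system with $O((p+q)n^2)$ variables and conditions. The barred
vectors are independent unknowns, and no conjugation relation is imposed on them.

\begin{theorem}\label{T:poly}
For all $\la,\nu\vdash n$, all $p,q$ and all $N\ge1$,
\[
P_{p,q}(\la,\nu)=Q_{p,q}(\la,\nu)\qquad\text{and}\qquad
P_{p,q}(\la^{[N]},\nu^{[N]})=N^2P_{p,q}(\la,\nu).
\]
\end{theorem}

\begin{proof}
Write $P$ and $Q$ for the first two polytopes. The first line of \eqref{E:LP} is the
real form of the conditions for a filling of $\tG$.Give the edges costs $\om\in\mathbb N^{p+q}$, so that $\opt(\G)=\min_P\om$. Lifting
fillings shows that $P\subseteq Q$. If $Q\ne\emptyset$, then $\min_Q\om$ is attained by a
rational solution of \eqref{E:LP}. Clearing denominators gives a filling of some
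$m\tG$ of cost $2m\min_Q\om$. By Theorem~\ref{T:net}, $P\ne\emptyset$ and
$\min_Q\om\ge\min_P\om$.

Both polytopes lie in the hyperplane where the coordinates sum to $n$. So their minima
agree for every integral linear form, and $P=Q$. The second equality follows in the same
way from $\opt(\G^{[N]})=N^2\opt(\G)$.
\end{proof}

Not every lattice point of the polytope comes from a filling.

\begin{example}
We have $s_{(2,2)}*s_{(2,2)}=s_{(4)}+s_{(2,2)}+s_{(1^4)}$. So $P_{1,1}$ is the segment from
$(4;0)$ to $(0;4)$, although $\langle s_{(2,2)}*s_{(2,2)},h_2e_2\rangle=0$.
\end{example}

We show next that dilation fills all such gaps, and that it leaves no obstruction
other than \eqref{E:LP}.

\begin{lemma}\label{L:weights}
For every rational point $\pi$ of $P=P_{p,q}(\la,\nu)$ there is an $m$ such that
$\G^{[m]}$ has a filling with edge sizes $m^2\pi$.
\end{lemma}

\begin{proof}
Let $\pi_1,\dots,\pi_m$ be vertices of $P$, not necessarily distinct. We first produce a
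filling of $\G^{[m]}$ with edge sizes $\sum_j(2j-1)\pi_j$.

Pass to rectangles by Lemma~\ref{L:rect}, and set $z_\ep=1$ on the added edges. Let
$Y_1,\dots,Y_m$ be representations over $\C$ with indeterminate entries, and evaluate the
determinant of $\G^{[m]}$ at their direct sum. The summands of each $W_v$ are indexed by
pairs $(i,j)$. Straight edges preserve the pair, and twisted edges reverse it. Comparing
with \eqref{E:double}, we find
\begin{equation}\label{E:factor}
\det D_{\G^{[m]}}\Bigl(\bigoplus_jY_j\Bigr)
=\pm\prod_j\det D_\G(Y_j)\prod_{i<j}\det D_{\tG}(Y_i,Y_j),
\end{equation}
where both lifts of $\ep$ carry the variable $z_\ep$. By Lemma~\ref{L:det} and
Theorem~\ref{T:poly}, the factors of the first kind have Newton polytope $P$ in the
variables $z$. Those of the second kind have Newton polytope $2P$.

Choose an integral linear form $\om^{(j)}$ that is minimized on $P$ only at $\pi_j$. Define
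the $j$-th grading by giving degree $\om^{(j)}_\ep$ to the entries of $(Y_j)_{\ep^\pm}$ for
each original edge $\ep$, and degree $0$ to all other variables. A term with $z$-exponent
$k$ has $j$-th degree $2\om^{(j)}\cdot k$ in $\det D_\G(Y_j)$. It has $j$-th degree
$\om^{(j)}\cdot k$ in a factor of the second kind that involves $Y_j$.

Take the lowest-degree part of \eqref{E:factor} for the $m$-th grading, then for the
$(m-1)$-st, and so on. This operation is multiplicative. It selects the exponent $\pi_j$ in
$\det D_\G(Y_j)$, and the exponent $2\pi_j$ in $\det D_{\tG}(Y_i,Y_j)$ for $i<j$. So the
exponent $\sum_j(2j-1)\pi_j$ occurs in \eqref{E:factor}, and Lemma~\ref{L:det} gives the
required filling.

Finally, write $\pi=(\pi_1+\dots+\pi_r)/r$ as an average of vertices. Take $m=2r$ and
$\pi_{m+1-j}=\pi_j$. Then $\sum_j(2j-1)\pi_j=2m\cdot r\pi=m^2\pi$.
\end{proof}

\begin{lemma}\label{L:down}
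Let $a$ be a partition with $\langle s_\al*s_\be,h_a\rangle>0$. Then
$g_{\al^{[N]},\be^{[N]},N^2a}>0$ for all multiples $N$ of some positive integer.
\end{lemma}

\begin{proof}
Some $\rho$ that dominates $a$ has $g_{\al,\be,\rho}>0$. Then $a$ lies in the convex hull of
the permutations of $\rho$, so $ra=\rho^1+\dots+\rho^r$ for some $r$ and some permutations
$\rho^i$ of $\rho$.

By (K2) there are tensors $\psi_i\in A_i\otimes B_i\otimes C$ whose marginals on $A_i$ and
$B_i$ have spectra $\al$ and $\be$, and whose marginal on $C$ is the diagonal matrix
$\rho^i$. Their sum lies in $(\bigoplus A_i)\otimes(\bigoplus B_i)\otimes C$. Its marginals
have spectra $(r\al')'$, $(r\be')'$ and $ra$. By (K2), the Kronecker coefficient of $k$ times
this triple is positive for some $k$.

Let $N$ be a multiple of $kr$. Use (K1) to multiply the triple by $N/k$. Then conjugate the
first two partitions, multiply by $N/r$, and conjugate back. The result is
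$(\al^{[N]},\be^{[N]},N^2a)$.
\end{proof}

\begin{theorem}\label{T:fill}
Let $\la,\nu\vdash n$, and let $\xi\in\mathbb Q^p_{\ge0}$ and $\zeta\in\mathbb Q^q_{\ge0}$ be
weakly decreasing. The following are equivalent.
\begin{enumerate}
\item[(a)] The linear system \eqref{E:LP} has a real solution with $(a;b)=(\xi;\zeta)$.
\item[(b)] For some $N$, the vectors $N^2\xi$ and $N^2\zeta$ are integral and
\[
\bigl\langle s_{\la^{[N]}}*s_{\nu^{[N]}},\ s_{N^2\xi}\,s_{(N^2\zeta)'}\bigr\rangle>0 .
\]
\item[(c)] The point $(\xi;\zeta)$ is in the closure of the set of vectors $w(\mu)/N^2$, where
$N\ge1$ and $\mu\in H(p,q)$ is a constituent of $s_{\la^{[N]}}*s_{\nu^{[N]}}$.
\end{enumerate}
When these hold, there is an $N_0$ such that, for every multiple $N$ of $N_0$, some
constituent $\mu\in H(p,q)$ has $w(\mu)=(N^2\xi+u;N^2\zeta-v)$ with $u,v\ge0$ and
$|u|=|v|\le pq$. The conditions can be tested in polynomial time.
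\end{theorem}

\begin{proof}
The difference $h_ae_b-s_as_{b'}$ is Schur positive for partitions $a$ and $b$. So (b)
implies that $N^2(\xi;\zeta)\in P_{p,q}(\la^{[N]},\nu^{[N]})$, and (a) follows from
Theorem~\ref{T:poly}. The same theorem shows that (c) implies (a).

Assume (a). By Theorem~\ref{T:poly} and Lemma~\ref{L:weights}, there is an $m$ such that
$(a;b)=m^2(\xi;\zeta)$ is integral and $\langle s_{\la^{[m]}}*s_{\nu^{[m]}},h_ae_b\rangle>0$.
Apply \eqref{E:litt} with $f_1=h_a$ and $f_2=e_b$. This gives partitions $\al,\be,\ga,\delta$
for which
\[
c^{\la^{[m]}}_{\al\ga},\qquad c^{\nu^{[m]}}_{\be\delta},\qquad
\langle s_\al*s_\be,h_a\rangle,\qquad\langle s_\ga*s_{\delta'},h_b\rangle
\]
are all positive.

Dilate these four partitions by a sufficiently divisible $k$. The two
Littlewood--Richardson coefficients stay positive. By Lemma~\ref{L:down},
\[
g_{\al^{[k]},\be^{[k]},k^2a}>0\qquad\text{and}\qquad
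g_{\ga^{[k]},\delta^{[k]},(k^2b)'}=g_{\ga^{[k]},(\delta')^{[k]},k^2b}>0 .
\]
A second use of \eqref{E:litt} gives (b) for $N=mk$, and so for all multiples of some $N_0$.
Lemma~\ref{L:hook}(b) now gives the assertion about $\mu$, and hence (c). Condition (a) is a
linear program of polynomial size.
\end{proof}

\section{Applications of the Saturation Theorem}

The results of this section concern the product $s_\la*s_\nu$ itself, with no passage to a
limit.

\subsection{Durfee size, hooks, and Dvir's theorem}

Let $m_{p,q}(\la,\nu)$ be the largest number of boxes that a constituent of $s_\la*s_\nu$ has
in the union of its first $p$ rows and first $q$ columns. Thus $m_{1,0}=|\la\cap\nu|$ by
\cite{Dv,CM}, and $m_{1,1}$ is the largest hook length of a constituent.

\begin{cor}\label{C:app}
Let $\la,\nu\vdash n$ and $N\ge1$.
\begin{enumerate}
\item[(a)] The product $s_\la*s_\nu$ has a constituent in $H(p,q)$ if and only if
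$s_{\la^{[N]}}*s_{\nu^{[N]}}$ has one. In particular, the least Durfee size of a constituent
is the same for the two products.
\item[(b)] Suppose that $s_\la*s_\nu$ contains a hook. Let $i$ be the shortest leg length, and
$j$ the largest number of rows, among its hooks. Then the corresponding numbers for
$s_{\la^{[N]}}*s_{\nu^{[N]}}$ are $N^2i$ and $N^2j$.
\item[(c)] We have $m_{p,q}(\la^{[N]},\nu^{[N]})=N^2m_{p,q}(\la,\nu)$.
\end{enumerate}
The condition in \textup{(a)}, the least Durfee size, and the numbers $i$, $j$ and $m_{p,q}$
can all be determined in deterministic polynomial time.
\end{cor}

\begin{proof}
The condition in (a) says that $P_{p,q}$ is nonempty. For (b), the constituents of
$h_{n-b}e_b$ are the hooks with leg lengths $b$ and $b-1$. So $i$ and $j$ are the extreme
values of $b$ on $P_{1,1}$.

For (c), take $r\ge n$, so that every partition of $n$ lies in $H(p+r,q)$. Apply
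Lemma~\ref{L:hook}(a) with the $r$ additional factors placed last. It shows that $n-m_{p,q}$
is the minimum of $a_{p+1}+\dots+a_{p+r}$ on $P_{p+r,q}$. To compare the two products we take
$r=N^2n$.

All assertions now follow from Theorem~\ref{T:poly} and linear programming.
\end{proof}

\begin{example}
By \cite[Corollary~4.6]{BO},
\[
s_{(3,3)}*s_{(4,2)}=s_{(5,1)}+s_{(4,1,1)}+s_{(3,3)}+s_{(3,2,1)}+s_{(2,2,1,1)} .
\]
Here $i=1$, $j=3$ and $m_{0,1}=4$. So for every $N$, the product of the shapes $((3N)^{2N})$
and $((4N)^N,(2N)^N)$ contains the hooks with leg lengths $N^2$ and $3N^2-1$. It contains no
hook outside this range, although it has constituents with $4N^2$ rows.
\end{example}

\subsection{The coefficients at the vertices}

The next statement identifies constituents whose multiplicities are counted by
Littlewood--Richardson tableaux. For $q=0$ the formula is that of Vallejo \cite{Va}. The new
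point is that these constituents can be found, for all $p$ and $q$.

\begin{cor}
Let $(a;b)$ be a vertex of $Q_{p,q}(\la,\nu)$. Then $(a;b)$ is integral, and exactly one
constituent $\mu$ of $s_\la*s_\nu$ occurs in $h_ae_b$. The coefficient $g_{\la,\nu,\mu}$ equals
the right side of \eqref{E:count}. Given a rational linear form, a vertex minimizing it and
the corresponding $\mu$ can be found in polynomial time.
\end{cor}

\begin{proof}
By Theorem~\ref{T:poly}, the vertex is integral and \eqref{E:count} is positive. Choose a
linear form with distinct coefficients that is minimized only at $(a;b)$, and let $\sigma$ be
the order of its coefficients. Suppose that a constituent $\mu$ occurs in $h_ae_b$. Then
$w_\sigma(\mu)\in P_{p,q}$, so Lemma~\ref{L:hook}(a) forces $w_\sigma(\mu)=(a;b)$. By the same
lemma, $\mu$ is unique and occurs once in $h_ae_b$.

For the algorithm, minimize the given form $\om$ and then the coordinates, one after another.
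This is a sequence of linear programs. It yields a vertex, together with the order $\sigma$
obtained by sorting the coefficients of $\om$ and breaking ties as in the corresponding
lexicographic perturbation of $\om$. Then $\mu$ is read off from $w_\sigma(\mu)=(a;b)$.
\end{proof}

\subsection{Testing a given shape}

The determinant of Section~2 also gives information about points inside the polytope.

\begin{theorem}\label{T:test}
Fix $p$ and $q$. Given $\la,\nu\vdash n$ and partitions $\xi,\zeta$ with $\ell(\xi)\le p$ and
$\ell(\zeta)\le q$, the condition $\langle s_\la*s_\nu,s_\xi s_{\zeta'}\rangle>0$ can be tested
in randomized polynomial time. The test never accepts when the condition fails, and accepts
with probability at least $1/2$ when it holds.
\end{theorem}

\begin{proof}
Take the network of Section~3 and pass to rectangles. Merge its $p$ original straight edges
$\ep_i$ into a single edge, carrying the map
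\[
\sum_{i,j}U_{ij}\,Y_{\ep_i^+}\otimes Y_{\ep_j^-},
\]
where $U$ is a $p\times p$ matrix of variables. Merge the $q$ twisted edges in the same way,
using a $q\times q$ matrix $V$, and set all $z_\ep=1$. By the Cauchy formula, the polynomials
in $U$ and $V$ decompose into isotypic components indexed by pairs of partitions. Let $F$ be
the component of $\det D$ of type $(\xi,\zeta)$. We claim that $F\ne0$ exactly when the stated
condition holds.

Consider the merged straight edge $u\to v$, and let $C=\C^p$. Its data are two tensors
\[
X\in\Hom(A_{u^+},A_{v^+})\otimes C,\qquad X'\in\Hom(A_{u^-},A_{v^-})\otimes C^* ,
\]
contracted through $U$. Let $\al,\be,\xi\vdash m$, with $M_\al$ and $M_\be$ nonzero, and write
$[\al]$ for the Specht module. By Schur--Weyl duality, the component of $X^{\otimes m}$ of type
$(\al,\be,\xi)$ lies in
\[
\Hom(S_\al A_{u^+},S_\be A_{v^+})\otimes S_\xi C\otimes E,\qquad
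E=([\al]\otimes[\be]\otimes[\xi])^{S_m}.
\]
These components span the displayed space, because the powers $X^{\otimes m}$ span the
symmetric tensors. The same holds for $X'$, with $\al',\be'$ and
$E'=([\al']\otimes[\be']\otimes[\xi])^{S_m}$.

The subspace $M_\al$ is defined by the sign vector in $[\al]\otimes[\al']$, which is a perfect
pairing, and likewise for $M_\be$. These pairings identify $E'$ with $E^*$. Up to a nonzero
scalar, the $\xi$-component of the block $D^{\be\al}$ is obtained by contracting $E$ with $E'$,
and $S_\xi C$ with $S_\xi C^*$ through $U$. It is therefore nonzero exactly when
$g_{\al,\be,\xi}>0$.

This component is an equivariant polynomial map to $\Hom(M_\al,M_\be)$. For the product of the
four groups $\GL(A_{u^\pm})$ and $\GL(A_{v^\pm})$, these targets are irreducible and pairwise
non-isomorphic. So the entries of all the nonzero components are linearly independent.

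The same argument applies to the merged twisted edge, with the two factors of $W_v$ exchanged.
There the $\zeta$-component of $D^{\delta\ga}$ is nonzero exactly when
$g_{\ga,\delta',\zeta}=g_{\ga,\delta,\zeta'}$ is positive. By \eqref{E:exp} and
Lemma~\ref{L:rect}, $F\ne0$ if and only if
\[
c^\la_{\al\ga}\,c^\nu_{\be\delta}\,g_{\al,\be,\xi}\,g_{\ga,\delta,\zeta'}>0
\quad\text{for some }\al,\be,\ga,\delta .
\]
By \eqref{E:litt}, this proves the claim.

The matrix $D$ has polynomial order $d$, and $F$ has degree at most $2d$ in the entries of $Y$.
Substitute independent random integers from $\{1,\dots,4d\}$ for these entries. By the
Schwartz--Zippel lemma, a nonzero $F$ stays nonzero with probability at least $1/2$. After the
substitution, $\det D$ is a polynomial of degree at most $d$ in $p^2+q^2$ variables, so it can
be computed by interpolation. Its $(\xi,\zeta)$-component is found by rational linear algebra in
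a space of polynomial dimension, for instance as a joint spectral projection of the Casimir
operators. Accept if this component is nonzero.
\end{proof}

\begin{cor}
Fix $p$ and $q$. There is a randomized polynomial-time test, with input $\la,\nu\vdash n$ and a
partition $\mu\in H(p,q)$ of $n$, with the following two properties. If $g_{\la,\nu,\mu}>0$, it
accepts with probability at least $1/2$. If it accepts, then $s_\la*s_\nu$ has a constituent
obtained from $\mu$ by moving at most $pq$ boxes into the first $p$ rows.
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:test} to $(\xi;\zeta)=w(\mu)$. The function $s_\mu$ occurs in
$s_\xi s_{\zeta'}$, and Lemma~\ref{L:hook}(b) describes the other constituents.
\end{proof}

\begin{note}
For hooks the error is a single box, and for $q=0$ the test is exact. In particular, two-row
positivity with unary input is not NP-hard unless $\mathrm{RP}=\mathrm{NP}$; compare \cite{LP}.
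\end{note}

\end{document}
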